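\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\ }
\begin{document}

\begin{center}
{\Large\bf Collapse of the Boltzmann Distribution\\[1mm]
in Thermostats of Berendsen's Type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\Large\bf Abstract}

\medskip\noindent
We study interacting systems of $n$ degrees of freedom in the Berendsen thermostat. For a harmonic lattice, with coupling only logarithmically small in $n$, we prove that the thermostat destroys the Boltzmann distribution: the energies of all spectrally isolated modes gather at a single value. If the spectrum is bounded away from zero, this holds for every initial state in which these modes are excited. A two-valued version holds for anharmonic lattices at low temperature. For any confining interaction and any coupling, the fluctuations of kinetic energy almost surely do not exceed the canonical ones.

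\head{1. Introduction}%
A heat bath does more than fix the mean kinetic energy of a system. It also imposes a law of distribution, and it does so whatever the initial state. The thermostats of Berendsen, \cite{ber}, and Nos\'e---Hoover, \cite{nos}, replace the bath by one friction coefficient common to all particles, and one has to ask which distribution results. Golo and Shaitan, \cite{gs}, showed that an ideal gas prepared as two beams of equal momenta stays in this form in both models, and so never reaches equilibrium. Their argument needs the absence of forces and special initial data. They left open whether the models might work for more complex systems, such as macromolecules.

For the Nos\'e---Hoover model much has been learned since. Ensembles of oscillators were analysed in \cite{gss}. Non-ergodicity has been proved by means of invariant tori, \cite{llm,but}, and of symmetries, \cite{fuk}. For the Berendsen model the knowledge is mostly numerical or approximate. It is known not to preserve the canonical ensemble; its fluctuations were estimated in \cite{mor}, its attractor was discussed in \cite{gs2}, and simulations show violations of equipartition, \cite{har,bra}. The closest rigorous result we know is due to Ghisi, Gobbino and Haraux, \cite{ggh}. They consider $\ddot u+|\dot u|^2\dot u+Au=0$, which is the equation of \cite{gs} with linear forces and no pumping term, and prove that the energies of the excited modes become asymptotically equal. There the solution decays, so that the effective coupling tends to zero while the frequencies are fixed. Ordinary averaging has the same limitation: it takes the coupling small against the gaps between frequencies, and in a lattice these are of order $1/n$ or less.

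In this paper we treat the Berendsen model with a coupling that may exceed the gaps by a factor of order $n/\log^2n$. We prove that in a large lattice the thermostat does not merely preserve beams, as in \cite{gs}, but creates one in the space of mode energies, even from a typical canonical initial state (Theorem 2). We also obtain a bound on fluctuations that holds for any confining interaction (Theorem 1), and an extension to anharmonic lattices (Theorem 3).

\head{2. Mechanical model}%
We use mass-weighted coordinates and measure energy in units of $k_bT$. The equations of motion are
\begin{equation}\label{eq}
\dot q=p,\qquad \dot p=-\nabla U(q)-\gamma p,\qquad \gamma=\alpha g,\qquad \alpha>0 .
\end{equation}
With $K=|p|^2/n$, the friction laws of \cite{gs} and \cite{ber} are, respectively,
$$
{\rm (GS)}\quad g=K-1,\qquad\qquad {\rm (B)}\quad g=1-1/K .
$$
Put $E=(\frac12|p|^2+U)/n$ and $D=g\,(K-1)\ge0$. For both laws
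\begin{equation}\label{bal}
\dot E=-\gamma K=-\gamma-\alpha D,\qquad \dot E\le\alpha .
\end{equation}
The quantity $D$ measures the fluctuations of kinetic energy. Its canonical mean is $2/n$ for (GS) and $2/(n-2)$ for (B). A bar will denote the time average over $[0,t]$, and $\limsup$ refers to $t\to\infty$.

\medskip\noindent{\bf Theorem 1.} {\it Let $n\ge3$. Let $U$ be a $C^2$ function on an open subset of $\mathbb R^n$ or of a flat torus, bounded below, with $\int e^{-\beta U}dq<\infty$ for all $\beta>0$. For every $\alpha$, and almost every initial state whose solution exists for all $t\ge0$,}
$$
\limsup\overline D\le\frac2{n+2}\quad\mbox{\it for {\rm (GS)}},\qquad
\limsup\overline D\le\frac2{n-2}\quad\mbox{\it for {\rm (B)}} .
$$

\noindent{\it Proof.} The idea is the positivity of entropy production, \cite{rue}. The divergence of (\ref{eq}) is
\begin{equation}\label{div}
\Lambda=\alpha\,[\,n-(n+2)K\,]\ \ \mbox{for (GS)},\qquad
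\Lambda=\alpha\,[\,(n-2)/K-n\,]\ \ \mbox{for (B)} .
\end{equation}
The Jacobian of the flow is $\exp(t\overline\Lambda)$. By a change of variables, the integral of $\exp(t\overline\Lambda-\beta nE(t))$ over the initial states is at most the partition function. Multiplying by $t^{-2}$ and summing over integer $t$, we find that almost everywhere this exponential is at most ${\rm const}\cdot t^2$ at integer times. Since $\dot E\le\alpha$, we get $\limsup\overline\Lambda\le\beta n\alpha$ along the integers. As $\Lambda$ is bounded on one side, the same holds along all $t$. Letting $\beta\to0$ along a sequence gives $\limsup\overline\Lambda\le0$.

By (\ref{div}), $\limsup(-\overline g)$ is then at most $2/(n+2)$ for (GS) and $2/(n-2)$ for (B). Finally $D=gK-g$, and $\limsup\overline{gK}\le0$ by (\ref{bal}), because $E$ is bounded below. $\Box$

\head{3. Harmonic lattice}%
Let $U=\frac12\sum\omega_j^2q_j^2$ in normal coordinates, the unit of time being chosen so that $0\le\omega_j\le1$. The energy of the $j$th mode is $e_j=\frac12(p_j^2+\omega_j^2q_j^2)$. In equilibrium the energies of the modes with $\omega_j>0$ are independent, with the Boltzmann density $\exp(-e)$. For a set $J$ of such modes we measure their spread by
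$$
S_J=\frac1{|J|^2}\sum_{j,l\in J}\min(|e_j-e_l|,1).
$$
Its canonical mean tends to $1-\exp(-1)\approx0.63$ as $|J|\to\infty$. It is small only if nearly all the energies are close to one number.

Formal averaging of (GS) over the phases gives
$$
\dot e_j=-\alpha e_j\,(E-1+e_j/2n),
$$
so that the more energetic modes are damped more strongly. The effect is of order $\alpha/n$. In equilibrium the friction itself is of order $\alpha/\sqrt n$, which for our values of $\alpha$ may be far larger than the gaps. The phases are therefore not free, and the averaging has to be replaced by another argument.

Call the $j$th mode {\it $\delta$-isolated} if $\omega_j\ge\delta$ and $|\omega_j-\omega_l|\ge\delta/n$ for all $l\ne j$. Call a function $f(t)$ {\it $c$-steady} if the set of those $s$ for which $|f-1|>c$ somewhere in $[s,s+n]$ has upper density at most $c$. Steadiness of $E$ and $K$ says only that macroscopic fluctuations are rare, which is expected of any large system in equilibrium.

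\medskip\noindent{\bf Theorem 2.} {\it For any $\delta,\varepsilon\in(0,1)$ there is $c>0$ with the following property. Let $n\ge1/c$ and $\alpha\le c/\log^2n$, and let $J$ be a set of at least $\delta n$ modes, all $\delta$-isolated. Consider any solution with $e_j(0)>0$ for all $j\in J$, in one of the following cases:

{\rm (a)} the law is {\rm (GS)}, and $\alpha\le c\min_l\omega_l$;

{\rm (b)} the law is {\rm (GS)}, and $E$ is $c$-steady;

{\rm (c)} the law is {\rm (B)}, $E$ and $K$ are $c$-steady, and $K\ge\delta$ for all $t\ge0$.

\noindent Then}
$$
\limsup\overline{S_J}\le\varepsilon,\qquad
\limsup\overline D\le\frac{1+\varepsilon}{2|J|} .
$$

The modes outside $J$ may be degenerate and may carry any share of the energy. In case (a) nothing is assumed about the motion. Cases (b) and (c) allow acoustic and zero modes, and they show that a macroscopically steady motion cannot have the Boltzmann distribution.

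As an example take the chain with fixed ends and pinning $\mu\in[0,1)$,
$$
\omega_j^2=\mu^2+(1-\mu^2)\sin^2\frac{\pi j}{2(n+1)} .
$$
For any $\theta>0$ the modes with $\theta n\le j\le(1-\theta)n$ are $\delta$-isolated, with $\delta$ independent of $n$. For $\mu>0$ and large $n$, case (a) applies to almost every initial state. At most times nearly all the modes then have nearly the same energy, and $\overline D$ is at most about $1/2n$, a quarter of its canonical value.

Some condition of isolation is necessary. If the frequencies coincide in pairs, let each pair move on a circle, with radii such that $K=1$. This is an exact solution with $\gamma=0$, and its energies may approximate any distribution of mean one.

\head{4. Dynamics in a time window}%
We now prove Theorem 2. Constants in $O(\cdot)$ depend on $\delta$ only. Fix an integer $C\ge2$ and put $\tau=Cn$. Consider any sequence of lattices and solutions that satisfy the hypotheses with $c\to0$. The symbol $o(1)$ refers to this sequence, with $C$ fixed. We shall show that, if for each member the averaging time $t$ is large enough, then
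\begin{equation}\label{goal}
\overline{S_J}\le O(C^{-1/4})+o(1),\qquad 2|J|\,\overline D\le1+O(C^{-1/4})+o(1).
\end{equation}
For $C$ large in terms of $\delta$ and $\varepsilon$ this excludes a sequence of counterexamples with $c\to0$, and so proves the theorem.

Choose $s\in[0,t]$ and $j\in J$ uniformly and independently. We write $\PP$ and $\EE$ for probability and mean, and $\EE_j$ for the mean over $j$ alone. In the window $[s,s+\tau]$ we count time $\sigma$ from its left end. Put $\omega=\omega_j$, let $z=p_j+i\omega q_j$ be taken at $\sigma=0$, and set
$$
\eta(\sigma)=\int_0^\sigma\gamma,\qquad \Gamma=\int_0^\tau g^2,\qquad
\hat f=\int_0^\tau f(\sigma)e^{-2i\omega\sigma}d\sigma .
$$

\step{Step 1. Fourier coefficients.}
We use the inequality of Montgomery and Vaughan, \cite{mv}, in its dual form. If the real numbers $\nu_j$ are $\Delta$-separated, then for every interval $I$
$$
\sum_j\Big|\int_I fe^{-i\nu_j\sigma}d\sigma\Big|^2\le(|I|+2\pi/\Delta)\int_I|f|^2 .
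$$
Bisect the window repeatedly, until the pieces have length at most $1$. This produces $L=O(\log\tau)$ generations of dyadic intervals, so that $\alpha L^2\to0$. Call the intervals of the last generation terminal. For real $f$ put $a_I(f)=\int_I|f|$ if $I$ is terminal, and $a_I(f)=|\int_Ife^{2i\omega\sigma}d\sigma|$ otherwise. Let $G_I(f)$ be the sum of $a_{I_1}(f)^2$ over all dyadic $I_1\subseteq I$, and let $G(f)$ be this sum for the whole window. If $f$ does not depend on $j$, the inequality above gives
\begin{equation}\label{sieve}
\EE_j|\hat f|^2=O(C)\int_0^\tau f^2,\qquad \EE_jG(f)=O(CL)\int_0^\tau f^2 .
\end{equation}

\step{Step 2. One mode in a given friction.}
For a complex solution of $\ddot y+\gamma\dot y+\omega^2y=0$ write
$$
\zeta_\pm=\dot y\pm i\omega y=e^{-\eta/2}e^{\pm i\omega\sigma}m_\pm .
$$
Then $\dot m_\pm=-\frac12\gamma e^{\mp2i\omega\sigma}m_\mp$. Let $M_I$ be the propagator of this system across an interval $I$, and $M(\sigma)=M_{[0,\sigma]}$. Its determinant is $1$. The following lemma is a dyadic estimate in the manner of Christ and Kiselev, \cite{ck}. We abbreviate $a_I=a_I(\gamma)$, $G_I=G_I(\gamma)$ and $G=G(\gamma)$.

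\medskip\noindent{\bf Lemma 1.} {\it For every window and every $j\in J$,
\begin{equation}\label{lin}
\log e_j(s+\tau)-\log e_j(s)=-\eta(\tau)-\alpha\,{\rm Re}\,(\hat g\,\bar z/z)+O(LG).
\end{equation}
If $LG\le1/8$, then $\|M(\sigma)-1\|=O(\sqrt{LG})$ throughout the window, and for $|m(0)|=1$ and real $f$,}
\begin{equation}\label{young}
\int_0^\tau fe^{\pm2i\omega\sigma}\big(m_\pm^2-m_\pm(0)^2\big)d\sigma=O\big(\sqrt{G\,G(f)}\big).
\end{equation}

\noindent{\it Proof.} Write $M_I=1+A_I+R_I$, where $A_I$ is the integral of the coefficient matrix over $I$; thus $\|A_I\|\le a_I/2$. Call $I$ small if $LG_I\le1/8$. We claim that for small $I$
\begin{equation}\label{tree}
\|R_I\|\le2G_I,\qquad \sum_{I_1\subsetneq I}\|M_{I_1}-1\|^2\le\tfrac32G_I .
\end{equation}
For terminal $I$ we have $\|R_I\|\le e^{a_I/2}-1-a_I/2\le a_I^2$. Suppose that (\ref{tree}) holds for the proper dyadic subintervals of $I$. Then $\|M_{I_1}-1\|^2\le\frac12a_{I_1}^2+8G_{I_1}^2$, and in each generation the numbers $G_{I_1}^2$ add up to at most $G_I^2$. The sum in (\ref{tree}) is therefore at most $\frac12G_I+8LG_I^2\le\frac32G_I$. If $I'$ and $I''$ are the left and right halves of $I$, then
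$$
R_I=R_{I'}+R_{I''}+(M_{I''}-1)(M_{I'}-1).
$$
Iterating down to the terminal intervals gives $\|R_I\|\le G_I+\frac34G_I$, which proves the claim.

Suppose that the whole window is small. For the actual mode $m(0)=(z,\bar z)$ and $e_j=\frac12e^{-\eta}|m_+|^2$. By (\ref{tree}), $m_+(\tau)/z=1-\frac12\alpha\hat g\,\bar z/z+O(G)$, and this differs from $1$ by less than $1/2$. Since $\alpha^2|\hat g|^2\le G$, formula (\ref{lin}) follows. Any interval $[0,\sigma]$ consists of at most $L$ dyadic intervals and a part of a terminal one, so (\ref{tree}) and the Cauchy inequality give the bound for $M(\sigma)$.

To obtain (\ref{young}), let $\rho_I$ be the same integral over $I$, with $m_\pm(0)$ replaced by the value at the left end of $I$. Then
$$
\rho_I=\rho_{I'}+\rho_{I''}+O\big(\|M_{I'}-1\|\,a_{I''}(f)\big),
$$
and $\rho_I=O(a_I\,a_I(f))$ for terminal $I$. Summing, and using (\ref{tree}) and the Cauchy inequality, we get (\ref{young}).

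Suppose now that $LG>1/8$. Each generation contains at most $8LG$ intervals that are not small. Hence the window splits into at most $16L^2G$ maximal dyadic intervals that are small or terminal. On each of them $\log\|M_I\|\le a_I/2+2G_I$. By the Cauchy inequality $\log\|M(\tau)\|\le2LG+2G$, and the inverse matrix has the same norm. Also $\alpha|\hat g|\le\sqrt G\le\sqrt{8L}\,G$. So (\ref{lin}) holds in this case too. $\Box$

\step{Step 3. The friction is small in the mean.}
For any function $F$ of time,
\begin{equation}\label{tel}
\EE\,[F(s+\tau)-F(s)]=\frac1t\Big(\int_t^{t+\tau}F-\int_0^\tau F\Big).
\end{equation}
By (\ref{bal}), $\log e_j$ grows at most logarithmically, and $E\ge0$. Put $X=\EE\int_0^\tau D$. For large $t$, (\ref{bal}) and (\ref{tel}) give
\begin{equation}\label{ends}
\begin{gathered}
\EE\,[\log e_j(s+\tau)-\log e_j(s)]\le o(\alpha),\\
-\EE\,\eta(\tau)\ge\alpha X-o(\alpha),\qquad X\ge\tau\overline D-o(1).
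\end{gathered}
\end{equation}
In all three cases $g^2=O(D)$. Taking the mean of (\ref{lin}) and using (\ref{sieve}), we get
$$
X\le O(\sqrt{CX})+O(\alpha CL^2)X+o(1).
$$
Hence $X=O(C)$, and consequently
\begin{equation}\label{apr}
\EE\,\Gamma=O(C),\qquad \limsup\overline D=O(1/n),\qquad \EE\,LG=o(\alpha).
\end{equation}

\step{Step 4. The energy is steady.}
In cases (b) and (c) this is assumed. In case (a) put $\omega_0=\min\omega_l$ and $\kappa=\alpha/\omega_0$; we may suppose that $\kappa\le1/100$. The virial $b=q\cdot p/n$ satisfies
\begin{equation}\label{vir}
\dot b=2(K-E)-\gamma b,\qquad |b|\le E/\omega_0 .
\end{equation}
Let $\ell=8/\omega_0$. We claim that, along every solution,
\begin{equation}\label{abs}
E(s)\ge3\quad\mbox{implies}\quad E(s+\ell)\le E(s)-\alpha\ell .
\end{equation}
If the conclusion fails, the mean of $K^2-K$ over $[s,s+\ell]$ is less than $1$. The means of $K$, $K^2$ and $|g|$ are then at most $2$, $3$ and $3$. Thus $E$ oscillates on this interval by at most $5\alpha\ell\le0.4$. Averaging (\ref{vir}) gives $2\min E\le4+0.28\max E$, whence $\max E<3$. This proves (\ref{abs}). Since $E$ rises by at most $0.08$ in time $\ell$, we have $E\le4$ for all large times.

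From then on $g=O(1)$ and $\dot E=O(\alpha)$. On an interval of length $\ell'=(\alpha\omega_0)^{-1/2}\ge\kappa^{-1/2}$ the energy oscillates by $O(\sqrt\kappa)$. By (\ref{vir}), the means of $E-1$ and of $g$ over such an interval differ by $O(\sqrt\kappa)$. Therefore
$$
\sup_{[s,s+n]}|E-1|^2\le\frac2{\ell'}\int_s^{s+n+\ell'}g^2+O(\kappa).
$$
By (\ref{apr}), the long-time average of the right hand side is $O(\sqrt\kappa+1/n)$. So $E$ is $o(1)$-steady.

Thus, in all three cases, there is a set of windows of probability $1-o(1)$, which we call quiet, such that throughout each of them
\begin{equation}\label{quiet}
E=1+o(1),\quad g=O(1),\quad K-1=(1+o(1))\,g,\quad \eta=o(1).
\end{equation}
The last relation follows from (\ref{bal}) and $\alpha X\to0$. In a quiet window $\EE_je_j\le n/|J|+o(1)$. In particular,
\begin{equation}\label{tail}
\PP(e_j>R)=O(1/R)+o(1)\quad\mbox{for each fixed }R\ge1 .
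\end{equation}

\step{Step 5. The resonant part of the friction.}
The central fact is that $\hat g$ is determined, for most $j$, by the $j$th mode alone.

\medskip\noindent{\bf Lemma 2.} {\it For each fixed $R\ge1$, \ $\PP\big(|\hat g-Cz^2/4|>R\big)=O(1/R)+o(1)$.}

\medskip\noindent{\it Proof.} Put $\lambda_l=\omega_l^2$ and $\lambda=\lambda_j$. Let $y$ be the solution of Step 2 with $m_+(0)=0$, $m_-(0)=1$. For $l\ne j$ define
$$
V_l=\lambda y\,p_l-\lambda_lq_l\,\dot y,\qquad
Q_l=\frac{V_l^2}{\lambda-\lambda_l}-p_l^2\dot y^2 .
$$
The sum of the $Q_l$ is modelled on Uhlenbeck's integrals of the Neumann problem. The equations of motion give
$$
\dot V_l=(\lambda-\lambda_l)\dot y\,p_l-\gamma V_l,\qquad
\dot Q_l=-2\gamma Q_l+p_l^2\,(4\lambda y\dot y+2\gamma\dot y^2).
$$
With $\Phi=e^{2\eta}(4\lambda y\dot y+2\gamma\dot y^2)$, summation over $l\ne j$ yields the exact identity
\begin{equation}\label{key}
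\int_0^\tau K\Phi-\frac1n\int_0^\tau p_j^2\,\Phi=\frac1n\Big[e^{2\eta}\sum_{l\ne j}Q_l\Big]_0^\tau .
\end{equation}
We estimate its three terms. By (\ref{apr}) and (\ref{quiet}) we may discard an event of probability $o(1)$ and suppose that the window is quiet and $LG=o(1)$. Then $M(\sigma)=1+o(1)$ uniformly, by Lemma 1. We write $o_P(1)$ for quantities that tend to zero in probability.

For the first term, direct computation gives
\begin{eqnarray*}
\Phi&=&\frac d{d\sigma}\big[e^{2\eta}(\lambda y^2-\dot y^2)\big]+\gamma e^{2\eta}(\zeta_+^2+\zeta_-^2),\\
(K-1)\Phi&=&i\omega(K-1)e^{2\eta}(\zeta_-^2-\zeta_+^2)+2\alpha De^{2\eta}\dot y^2 .
\end{eqnarray*}
The derivative contributes $O(1)$, and the term with $D$ contributes $o_P(1)$. The other terms are multiples of $fe^{\pm2i\omega\sigma}m_\pm^2$, with $f=\gamma e^\eta$ or $f=(K-1)e^\eta$. For both choices $\int f^2=O(\Gamma)$. By (\ref{sieve}) and (\ref{apr}), the quantities $G/(\alpha^2L)$ and $G(f)/L$ are bounded in probability. Since $\alpha L\to0$, the error in (\ref{young}) is $o_P(1)$, and we may replace $m_\pm$ by its initial value. The functions $\gamma e^\eta$ and $(K-1)e^\eta-g$ have $L^2$ norms $o_P(1)$, so their Fourier coefficients are $o_P(1)$ by (\ref{sieve}). Hence
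$$
\int_0^\tau K\Phi=i\omega\hat g+O(1)+o_P(1).
$$

For the second term, $\Phi=i\omega e^{-2i\omega\sigma}+o(1)$ and $p_j={\rm Re}\,(ze^{i\omega\sigma})+o(1)|z|$, uniformly in the window. Also $|z|^2=2e_j=O(n)$, and $|z|$ is bounded in probability by (\ref{tail}). Hence
$$
\frac1n\int_0^\tau p_j^2\,\Phi=i\omega Cz^2/4+O(1)+o_P(1).
$$

On expanding $V_l^2$, the right hand side of (\ref{key}) becomes $O(1)$ plus a combination, with coefficients $O(1)$, of six sums
$$
H_j=\sum_{l\ne j}\frac{w_l}{\lambda_j-\lambda_l} .
$$
Here $nw_l$ is $p_l^2$, $\lambda_lq_lp_l$ or $\lambda_l^2q_l^2$, taken at one end of the window. The weights do not depend on $j$, and $\sum|w_l|=O(1)$. It remains to show that $|H_j|>R$ for only $O(n/R)$ indices $j\in J$.

Put $F(x)=\sum_lw_l/(x-\lambda_l)$. By the Boole---Loomis inequality, \cite{loo}, the set where $|F|>R$ has measure at most $4\sum|w_l|/R$. Each $\lambda_j$ with $j\in J$ lies at distance at least $\Delta=\delta^2/n$ from all the other $\lambda_l$. The sets $\Delta/4<|x-\lambda_j|<\Delta/2$ are thus disjoint, and on the $j$th of them
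$$
|F(x)-H_j|\le r_j=\frac{4|w_j|}\Delta+\sum_{l\ne j}\frac{\Delta|w_l|}{(\lambda_j-\lambda_l)^2} .
$$
By the same separation $\sum_{j\in J}r_j=O(1/\Delta)$, so $r_j>R/2$ for only $O(n/R)$ indices. For any other index with $|H_j|>R$ we have $|F|>R/2$ on a set of measure $\Delta/2$, and there can be only $O(n/R)$ of these. Since $\omega\ge\delta$, the lemma follows from (\ref{key}). $\Box$

\step{Step 6. The collapse.}
Put $d_j=(2/C)\,{\rm Re}\,(\hat g\,\bar z/z)$ and $\tilde e_j=\min(e_j(s),C^{1/4})$. By (\ref{sieve}) and (\ref{apr}), $\EE\,d_j^2=O(1)$. Lemma 2 with $R=\sqrt C$ shows that $|d_j-e_j|\le2/\sqrt C$ outside an event of probability $O(C^{-1/2})+o(1)$. Outside this event
$$
|d_j-\tilde e_j|\le2C^{-1/2}+C^{-1/4}e_j^2,\qquad e_j^2\le2d_j^2+O(1).
$$
On the event itself we use $|d_j-\tilde e_j|\le|d_j|+C^{1/4}$ and the Cauchy inequality. Altogether $\EE|d_j-\tilde e_j|=O(C^{-1/4})+o(1)$. With $x_j=\log e_j$ and $\nu=\alpha C/2$, formulas (\ref{lin}) and (\ref{apr}) now give
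\begin{equation}\label{map}
\begin{gathered}
x_j(s+\tau)=x_j(s)-\nu\tilde e_j-\eta(\tau)+\nu\xi_j,\\
\EE|\xi_j|=O(C^{-1/4})+o(1).
\end{gathered}
\end{equation}
The term $\eta(\tau)$ is the same for all modes. As $\nu\to0$, both $x\mapsto\min(e^x,C^{1/4})$ and $x\mapsto x-\nu\min(e^x,C^{1/4})$ are nondecreasing. Therefore
$$
|x_j-x_l|(s+\tau)\le|x_j-x_l|(s)-\nu|\tilde e_j-\tilde e_l|+\nu|\xi_j|+\nu|\xi_l| .
$$
Average this over $s$ and over $j,l\in J$, and apply (\ref{tel}) to the nonnegative functions $|x_j-x_l|$. For large $t$ we obtain
$$
\EE|\tilde e_j-\tilde e_l|\le O(C^{-1/4})+o(1).
$$
Together with (\ref{tail}) for $R=C^{1/4}$, this is the first inequality in (\ref{goal}).

Finally, take the mean of (\ref{map}). By (\ref{ends}), and since $\EE\,\tilde e_j\le n/|J|+o(1)$,
$$
\alpha Cn\,\overline D\le\frac{\alpha C}2\Big(\frac n{|J|}+O(C^{-1/4})+o(1)\Big).
$$
This is the second inequality in (\ref{goal}). Theorem 2 is proved. $\Box$

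\head{5. Anharmonic lattice}%
The collapse does not depend on the forces being exactly linear. Since we shall allow all initial states, some modes may be at rest, and the proper measure of spread is
$$
S_J^*=\frac1{|J|^2}\sum_{j,l\in J}\min(|e_j-e_l|,\,e_j,\,e_l,\,1).
$$
It vanishes exactly when the energies form at most two beams, one at zero and one at a positive value. For the Boltzmann distribution its mean tends to $\int_0^1\exp(-3r)\,dr\approx0.32$.

\medskip\noindent{\bf Theorem 3.} {\it For any $\delta,\varepsilon\in(0,1)$ there is $c>0$ with the following property. Let a $C^2$ potential have a nondegenerate minimum, and suppose that its normal frequencies, $n$, $\alpha$ and $J$ satisfy the conditions of Theorem {\rm 2(a)}. For every $R$ there is $T_0>0$ such that, at temperatures $T<T_0$, every solution of {\rm (GS)} whose normal mode energies initially satisfy $\sum e_j\le Rn$, in units of $k_bT$, has $\limsup\overline{S_J^*}\le\varepsilon$.}

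\medskip\noindent{\it Proof.} Consider first any solution of the harmonic system, and let $J'$ be the set of its excited modes in $J$. If $|J'|\le\varepsilon|J|/2$, then $S_J^*\le\varepsilon/2$. Otherwise $S_J^*\le S_{J'}$, and Theorem 2 applies to $J'$ with the parameters $\varepsilon\delta/2$ and $\varepsilon/2$. This fixes $c$, which we take below $1/100$. Thus $\limsup\overline{S_J^*}\le\varepsilon/2$ for all solutions. By Fatou's lemma, $S_J^*$ has mean at most $\varepsilon/2$ in every invariant probability measure of the harmonic flow.

Place the minimum at $q=0$, with $U(0)=0$. In our units the potential is $U(\sqrt{k_bT}\,q)/k_bT$, and as $T\to0$ its force tends to the harmonic one, uniformly on compact sets. We may take $R\ge4$. By (\ref{abs}) and (\ref{bal}), the harmonic flow maps the ellipsoid $\sum e_j\le Rn$ into its interior in time $\ell$. The same is then true for small $T$, so the solutions remain in a fixed compact set.

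If the theorem were false, there would be temperatures $T_i\to0$, solutions, and times $t_i\to\infty$ with $\overline{S_J^*}>\varepsilon$. A weak limit of the corresponding time-averaged distributions would be invariant under the harmonic flow, and would give $S_J^*$ a mean of at least $\varepsilon$. This is a contradiction. $\Box$

\head{6. Conclusion}%
The failure found in \cite{gs} is not peculiar to the ideal gas or to specially prepared beams. In a large harmonic lattice, and in an anharmonic one at low temperature, the thermostat replaces the Boltzmann distribution of the isolated mode energies by one or two sharp values. This is an error of order one in a macroscopic quantity, and it does not decrease as the number of particles grows. Nor is it cured by weakening the coupling.

The results have limits. We do not know whether the factor $\log^2n$ can be removed. We have not determined the common energy of the modes, which may depend on time and on the energy held outside $J$. For the law (B), and for spectra extending below the range of case (a), the collapse is proved only for steady motions. The temperature $T_0$ in Theorem 3 is not claimed to be uniform in $n$. Finally, the argument rests on the damping term in (\ref{map}), and we make no claim about the time-reversible Nos\'e---Hoover model.

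\end{document}
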